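\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\dout{d^{\mathrm{out}}}

\title{A short proof of Richard's convergence theorem\\ for degree-bounded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite dynamical system is a map from a product of finite integer intervals to itself. It is degree-bounded when, roughly, each variable has at most one threshold per outgoing arc of the signed interaction graph. Richard showed that, under mild hypotheses, a degree-bounded system $h$ on a spanning subgraph $H$ of $G$ extends to a degree-bounded system on $G$ that converges toward $h$ in $k+1$ steps, where $k$ counts the isolated vertices of $H$. This yields nilpotent systems and weak converses of Thomas' rules. We give a short proof, which writes the extension down directly and needs only one counting argument on $G$. We also correct the statement. The original proof establishes convergence to the image of $h$ one coordinate at a time, and so does ours, with the same bound. We show that the image itself is reached in $k+1$ steps outside two explicit exceptional situations, and always in $k+2$ steps. For every $k$, the extra step is sometimes necessary.
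\end{abstract}

\section{Introduction}

Let $V=\{1,\dots,n\}$. By a {\em finite dynamical system}, or simply a {\em system}, we mean a map $f=(f_1,\dots,f_n):X\to X$, where $X=X_1\times\dots\times X_n$ and each $X_i$ is a finite non-empty interval of integers. We write $f^t$ for its $t$th iterate and $f^t_i$ for the $i$th coordinate of $f^t$. Such maps have served as models of gene regulation since the work of Kauffman and Thomas \cite{K69,T73}.

\smallskip
A {\em signed digraph} on $V$ is given by a set of arcs $(j,i,s)$, going from $j\in V$ to $i\in V$ and carrying a sign $s\in\{+,-\}$. Loops are allowed, and so are two arcs of opposite signs from $j$ to $i$. In- and out-degrees count arcs. {\em Sources} have no incoming arc, {\em sinks} have no outgoing arc, and {\em isolated} vertices have neither. Connectedness ignores directions, while paths and cycles are directed. A {\em signed cycle} is a connected signed digraph whose in- and out-degrees all equal one. The {\bf interaction graph} of $f$ contains $(j,i,+)$ if $f_i$ increases at some move from $x_j$ to $x_j+1$, the other variables being fixed, and it contains $(j,i,-)$ if $f_i$ decreases at some such move. When this graph is $G$, we call $f$ a system {\bf on} $G$.

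\smallskip
The best known constraints that $G$ places on $f$ are Robert's theorem and the discrete forms of two rules of Thomas \cite{T81}. We recall them as background. A cycle is {\em positive} or {\em negative} according to whether its number of negative arcs is even or odd.

\begin{theorem}\label{thm:thomas}
For every system $f$ on $G$:
\begin{itemize}
\item[{\em (a)}] $f^n$ is constant when $G$ is acyclic \cite{R86};
\item[{\em (b)}] if $f$ has no fixed point, then $G$ contains a negative cycle \cite{R10};
\item[{\em (c)}] if $f$ has several fixed points, then $G$ contains a positive cycle \cite{RRT08,RC07}.
\end{itemize}
\end{theorem}

Richard \cite{R19} studied the converse problem of realizing a given behavior on a given graph, with the small intervals used in Thomas' logical method \cite{TA90}. A system on $G$ is {\bf degree-bounded} if $|X_i|=2$ for each non-isolated sink $i$, and $|X_i|\leq\dout_G(i)+1$ for each other vertex, where $\dout_G$ denotes the out-degree.

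\subsection{Nilpotent systems}

A system is {\bf nilpotent} if one of its iterates is constant. Gadouleau and Richard \cite{GR16} constructed nilpotent systems on every signed digraph, using intervals of size three or four. The degree bound may leave less room than that, but among connected graphs it only rules out the cycles.

\begin{theorem}[{\cite[Theorem 3]{R19}}]\label{thm:nilpotent}
Apart from the signed cycles, every connected signed digraph on $n$ vertices carries a degree-bounded system $f$ with $f^{n+1}$ constant.
\end{theorem}

In \cite{R19}, a quantitative form of this result is proved first and then used for the main theorem. Here it needs no separate proof.

\subsection{Extensions of systems and Thomas' rules}

A system $f:X\to X$ is an {\bf extension} of $h:Y\to Y$ if $Y\subseteq X$ and $f$ agrees with $h$ on $Y$. Call a non-empty set $I\subseteq V$ an {\em ear} of $G$ if its vertices have out-degree one and can be listed as $v_1,\dots,v_k$ so that $G$ has arcs $u\to v_1\to\dots\to v_k\to w$ with $u,w\notin I$, possibly equal. We prove the main theorem of \cite{R19}, numbered Theorem 4 there, in the following form.

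\begin{theorem}\label{thm:main}
Let $G$ be a connected signed digraph that is not a signed cycle. Let $H$ be a spanning subgraph of $G$, let $I$ be its set of isolated vertices, and let $k=|I|$. Assume that, outside $I$, the sources of $H$ are sources of $G$ and the sinks of $H$ are sinks of $G$. Then each degree-bounded system $h:Y\to Y$ on $H$ has a degree-bounded extension $f:X\to X$ on $G$ such that
\begin{itemize}
\item[{\em (a)}] $f^{k+1}(X)\subseteq h_1(Y)\times\dots\times h_n(Y)\subseteq Y$;
\item[{\em (b)}] $f^{k+2}(X)\subseteq h(Y)$;
\item[{\em (c)}] $f^{k+1}(X)\subseteq h(Y)$, provided that $I$ is neither empty nor an ear.
\end{itemize}
\end{theorem}

The hypotheses are those of \cite{R19}, but the conclusion calls for a comment. As convergence is defined there, the printed statement asserts $f^{k+1}(X)\subseteq h(Y)$ with no exception. What its proof establishes is (a): see items (14)--(16) of Case 1 and (7)--(9) of Case 2 in the proof of \cite[Theorem 6]{R19}. The two inclusions coincide when $h(Y)$ is a product, as in all the applications given in that paper. In general the stronger one is false, so the proviso in (c) cannot be dropped.

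\begin{proposition}\label{pro:sharp}
For every $k\geq 0$ there are $G$, $H$ and $h$ as in Theorem~\ref{thm:main} such that no degree-bounded extension $f$ of $h$ on $G$ satisfies $f^{k+1}(X)\subseteq h(Y)$.
\end{proposition}

Theorem~\ref{thm:nilpotent} is the case of (a) in which $H$ has no arc, since $Y$ is then a single point. Richard's weak converses of Thomas' rules also follow from (a), by the argument of \cite{R19}.

\begin{corollary}[{\cite[Corollary 2]{R19}}]
A connected signed digraph $G$ carries a degree-bounded system with no fixed point if it has a negative cycle, and one with exactly $2^m$ fixed points if it has $m\geq 1$ vertex-disjoint positive cycles.
\end{corollary}

\begin{proof}[{\bf Proof}]
Let $H$ keep only the arcs of the given cycles. Take $Y_i=\{0,1\}$ on these cycles and $Y_i=\{0\}$ elsewhere, and let $h$ copy along positive arcs and negate along negative arcs. A positive cycle has two stable assignments and a negative cycle has none, so $h$ has the required number of fixed points. If $G$ is a signed cycle, then $H=G$. Otherwise, the fixed points of the extension given by Theorem~\ref{thm:main} lie in $Y$ by (a), so they are those of $h$.
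\end{proof}

The only earlier proof of the main theorem that we know is the original one. It first builds nilpotent systems, by two constructions, starting from the initial strong components. It then passes through several intermediate graphs, in two cases depending on the components of the graph induced by $I$. Arcs are inserted one at a time, by an induction with ten subcases.

\smallskip
We define $f$ on all of $G$ at once, using two observations. First, a vertex of $I$ whose out-degree is not one has enough levels for its outgoing arcs to be invisible after one step, and all these vertices can be treated in this way simultaneously. Only the vertices of out-degree one remain, and counting arcs deals with them. Second, all the arcs added toward a vertex outside $I$ can be realized together, through the sign of one sum.

\smallskip
The local devices are borrowed. From \cite{GR16} we take the three threshold tests of Step 1 below, the ranges $\{0,1\}$ and $\{0,2\}$ on which these tests are constant, the choice of a conjunction or a disjunction according to the limit value of a parent, and the projection onto a smaller domain. These also appear in \cite{R19}. From \cite[Lemma 1]{R19} we take the idea of paying for a new arc with a new level, at which $f_i$ jumps to an extreme value of $h_i$. No result of these papers is used in our proofs.

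\smallskip
Section~\ref{sec:extension} contains the construction and the whole proof of (a) and (b). Section~\ref{sec:time} proves (c) and Proposition~\ref{pro:sharp}, and recovers the quantitative form of Theorem~\ref{thm:nilpotent}.

\section{Extensions of systems}\label{sec:extension}

Connectedness plays almost no role, so we work under the weaker hypotheses of \cite[Theorem 6]{R19}.

\begin{theorem}\label{thm:main2}
Let $H$ be a spanning subgraph of a signed digraph $G$, and let $I$ consist of the isolated vertices of $H$ that are not isolated in $G$. Assume that
\begin{itemize}
\item[{\em (i)}] outside $I$, the sources of $H$ are sources of $G$ and the sinks of $H$ are sinks of $G$;
\item[{\em (ii)}] no connected component of $G$ lying inside $I$ is a signed cycle.
\end{itemize}
Then each degree-bounded system $h:Y\to Y$ on $H$ has a degree-bounded extension $f:X\to X$ on $G$ with $f_i(X)\subseteq h_i(Y)$ for $i\notin I$ and $f^{|I|+1}_i(X)\subseteq h_i(Y)$ for $i\in I$.
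\end{theorem}

This gives Theorem~\ref{thm:main}(a), and (b) follows by applying $f$ once more. Indeed, for connected $G$ the two definitions of $I$ agree unless $G$ is a single vertex without arcs, in which case $f=h$ satisfies (a), (b) and (c).

\smallskip
From now on, neighbors and degrees refer to $G$. A {\bf relay} is a vertex of $I$ of out-degree one. Let $I_1$ be the set of sources of $G$ that lie in $I$, and let
\[
I_{t+1}=I_t\cup\{i\in I:\text{ some in-neighbor of $i$ lies in $I_t$ or is not a relay}\}.
\]
The {\bf rank} $r(i)$ of $i\in I$ is the least $t$ with $i\in I_t$. Coordinate $i$ will be constant from time $r(i)$ on.

\begin{lemma}\label{lem:rank}
Under {\em (ii)}, every vertex of $I$ has a rank, which is at most $|I|+1$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We have $I_{t+1}=I_t$ for some $t\leq |I|+1$. Let $S=I\setminus I_t$. Since $S$ contains no source, at least $|S|$ arcs end in $S$. All of them start at relays of $S$, and these relays have at most $|S|$ outgoing arcs in total. Hence equality holds throughout: each vertex of $S$ has in- and out-degree one, and the arcs ending in $S$ are exactly those starting in $S$. So $S$ is a union of components of $G$ that are signed cycles, and $S=\emptyset$ by (ii).
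\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main2}}]
Call an arc {\em new} if it is in $G$ but not in $H$. Let $d_j$ be the number of new arcs leaving $j$, and let $N_i$ be the set of vertices with a new arc to $i$. Every arc incident with $I$ is new. Conjugating by a translation affects neither the hypotheses nor the conclusion, so we may place each interval $Y_j$ where we like. For $j\notin I$ we take $\min Y_j=0$. For $j\in I$ the degree bound makes $Y_j$ a single point, which we place in Step 2.

\medskip
{\bf Step 1: intervals and signals.} To each vertex $j$ we assign an interval $X_j$, a set $Z_j\subseteq X_j$ that will contain the values of $f_j$, and a threshold $\theta_j$:
\[
\begin{array}{l|c|c|c}
 & X_j & Z_j & \theta_j\\ \hline
j\notin I & \{0,\dots,|Y_j|-1+d_j\} & Y_j & |Y_j|\\
j\in I,\ d_j\leq 1 & \{0,1\} & \{0,1\} & 1\\
j\in I,\ d_j=2,\text{ one out-neighbor} & \{0,1,2\} & \{0,2\} & 1\\
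j\in I,\text{ several out-neighbors} & \{0,\dots,d_j\} & \{0,1\} & 2
\end{array}
\]
These intervals obey the degree bound for $G$. This is immediate for $j\in I$, where $d_j=\dout_G(j)$. If $j\notin I$ is not a sink of $H$, then $|X_j|=|Y_j|+d_j\leq\dout_G(j)+1$. If $j\notin I$ is a sink of $H$, then $X_j=Y_j$ by (i), and the bound at $j$ is the same for $G$ as for $H$.

\smallskip
Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. For $j\in N_i$, define the {\em signal} $\sigma_{ji}:X_j\to\{0,1\}$ by
\[
\sigma_{ji}(a)=
\begin{cases}
[a\geq\theta_j]&\text{if the only new arc from $j$ to $i$ is positive,}\\
[a<\theta_j]&\text{if the only new arc from $j$ to $i$ is negative,}\\
[a=\theta_j]&\text{if there are two new arcs from $j$ to $i$.}
\end{cases}
\]
Here $X_j$ contains $\theta_j-1$ and $\theta_j$. In the third case it also contains $\theta_j+1$, since then $d_j\geq 2$, and $d_j\geq 3$ in the last row of the table. So each signal takes both values, and
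\begin{equation}\label{eq:signs}
\text{$\sigma_{ji}$ increases (decreases) somewhere if and only if $(j,i,+)$ (resp.\ $(j,i,-)$) is new.}
\end{equation}
Moreover,
\begin{equation}\label{eq:silent}
\text{if $j$ is not a relay, then $\sigma_{ji}$ is constant on $Z_j$.}
\end{equation}
Indeed, in the first and last rows $Z_j$ lies below $\theta_j$, in the third row the signal is $[a=1]$, and in the second row only relays have a signal.

\medskip
{\bf Step 2: the system.} For each $i\in I\setminus I_1$, put $c_i=\max Z_i$, so that $Z_i=\{0,c_i\}$. By Lemma~\ref{lem:rank} we can choose a {\em parent} $p=p(i)\in N_i$ that is not a relay or has smaller rank than $i$. Define a point $\xi$ of $Z=Z_1\times\dots\times Z_n$ by
\[
\xi_i=c_i\,\sigma_{pi}(\xi_p)\quad\text{for }i\in I\setminus I_1,\qquad \xi_i=0\quad\text{otherwise.}
\]
This is a valid recursion on the rank: when $p$ is not a relay, $\sigma_{pi}(\xi_p)$ does not depend on $\xi_p\in Z_p$, by \eqref{eq:silent}. Now place $Y_i=\{\xi_i\}$ for $i\in I$. Then $\xi\in Y\subseteq Z\subseteq X$, and
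\begin{equation}\label{eq:rest}
\sigma_{ji}(a)=\sigma_{ji}(\xi_j)\quad\text{for all }a\in Y_j,
\end{equation}
trivially if $j\in I$ and by \eqref{eq:silent} otherwise.

\smallskip
For $i\in I_1$ let $f_i=0$. For $i\in I\setminus I_1$ let
\[
f_i(x)=
\begin{cases}
c_i\min_{j\in N_i}\sigma_{ji}(x_j)&\text{if }\xi_i=0,\\
c_i\max_{j\in N_i}\sigma_{ji}(x_j)&\text{if }\xi_i=c_i.
\end{cases}
\]
By the definition of $\xi_i$, the parent alone can force the value:
\begin{equation}\label{eq:force}
\sigma_{pi}(x_p)=\sigma_{pi}(\xi_p)\quad\Longrightarrow\quad f_i(x)=\xi_i.
\end{equation}
Finally, let $\pi:X\to Y$ move each $x_j$ to the nearest point of $Y_j$, and for $i\notin I$ let
\[
s_i(x)=\sum_{j\in N_i}\big(\sigma_{ji}(x_j)-\sigma_{ji}(\xi_j)\big),
\qquad
f_i(x)=
\begin{cases}
\max h_i(Y)&\text{if }s_i(x)>0,\\
h_i(\pi(x))&\text{if }s_i(x)=0,\\
\min h_i(Y)&\text{if }s_i(x)<0.
\end{cases}
\]

\medskip
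{\bf Step 3: convergence.} By construction $f(X)\subseteq Z$, and $f_i(X)\subseteq h_i(Y)$ for $i\notin I$. By \eqref{eq:rest} and \eqref{eq:force}, $f$ agrees with $h$ on $Y$. We show by induction on the rank that
\begin{equation}\label{eq:time}
f^t_i(x)=\xi_i\qquad\text{for all $i\in I$, $t\geq r(i)$ and $x\in X$.}
\end{equation}
This is clear for rank one. Otherwise $t\geq 2$, so $z=f^{t-1}(x)$ lies in $Z$. Then $\sigma_{pi}(z_p)=\sigma_{pi}(\xi_p)$, by induction if $p$ is a relay and by \eqref{eq:silent} if it is not. Hence $f_i(z)=\xi_i$ by \eqref{eq:force}. With Lemma~\ref{lem:rank}, this gives $f^{|I|+1}_i(X)=\{\xi_i\}=h_i(Y)$ for $i\in I$.

\medskip
{\bf Step 4: the interaction graph.} Let $F$ be the interaction graph of $f$. We check that $F$ and $G$ have the same arcs ending at each vertex $i$.

\smallskip
If $i\in I_1$, neither graph has any. If $i\in I\setminus I_1$, then $f_i$ is a non-decreasing function of the signals $\sigma_{ji}(x_j)$, $j\in N_i$, which involve distinct variables. It reduces to $c_i\,\sigma_{ji}(x_j)$ when the other signals are set to $1$ in a minimum, or to $0$ in a maximum. The claim then follows from \eqref{eq:signs}.

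\smallskip
Let $i\notin I$. Then $f_i(x)$ is a non-decreasing function of $s_i(x)$ and $h_i(\pi(x))$. Raise a variable $x_j$ from $a$ to $a+1$. If both values lie in $Y_j$, then $s_i(x)$ is unchanged by \eqref{eq:rest} and $\pi(x)$ makes the same move in $Y$, so any change of $f_i$ has the sign of an arc of $H$ from $j$ to $i$. Otherwise $\pi(x)$ is unchanged, so by \eqref{eq:signs} any change of $f_i$ has the sign of a new arc from $j$ to $i$. Thus every arc of $F$ ending at $i$ is in $G$.

\smallskip
Conversely, $F$ contains $H$ because $f$ extends $h$, so it remains to find the new arcs from each $j\in N_i$. As $i$ is not a source of $G$, it is not a source of $H$ by (i), so $h_i$ is not constant. Suppose that $\sigma_{ji}(\xi_j)=0$. Then $(j,i,+)$ is not in $H$: either $j\in I$, or $\xi_j=0$, in which case $\sigma_{ji}$ increases somewhere and this arc is new. Hence $h_i$ is non-increasing in its $j$th variable, and attains its minimum at some $y\in Y$ with $y_j=\max Y_j$. Let $x\in X$ agree with $y$ outside $j$, with $x_j\geq\theta_j-1$. Then $\pi(x)=y$, and $s_i(x)=\sigma_{ji}(x_j)$ by \eqref{eq:rest}, so
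\begin{equation}\label{eq:line}
f_i(x)=
\begin{cases}
\max h_i(Y)&\text{if }\sigma_{ji}(x_j)=1,\\
\min h_i(Y)&\text{if }\sigma_{ji}(x_j)=0.
\end{cases}
\end{equation}
If $\sigma_{ji}(\xi_j)=1$, then likewise $(j,i,-)$ is not in $H$, and we take $y$ maximizing $h_i$ with $y_j=\max Y_j$. Now $s_i(x)=\sigma_{ji}(x_j)-1$, and \eqref{eq:line} holds again. All changes of $\sigma_{ji}$ occur in the range $x_j\geq\theta_j-1$, so \eqref{eq:signs} and \eqref{eq:line} show that $F$ contains the new arcs from $j$ to $i$. Hence $F=G$.
\end{proof}

\begin{example}
Let $n=3$, let the only arc of $H$ be $(1,1,-)$, and let $h_1(y)=1-y_1$ with $Y_1=\{0,1\}$. Let the new arcs be $(1,2,+)$, $(2,3,-)$, $(3,2,+)$ and $(3,1,+)$. Then $I=\{2,3\}$, the only relay is $2$, and the ranks are $r(2)=2$ and $r(3)=3$. The construction gives $X_1=X_3=\{0,1,2\}$, $X_2=\{0,1\}$, $\xi=(0,0,1)$ and
\[
f_1(x)=[x_1=0\text{ or }x_3=2],\qquad f_2(x)=[x_1=2\text{ and }x_3=2],\qquad f_3(x)=[x_2=0].
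\]
The value $2$ disappears after one step. So the second coordinate is $0$ from time two on, and the third is $1$ from time three on, while the first oscillates as it does under $h$.
\end{example}

\section{Convergence time}\label{sec:time}

We keep the system and the notation of Section~\ref{sec:extension}. A vertex of rank $t\geq 3$ is not in $I_2$, so all its in-neighbors are relays. It is not in $I_{t-1}$, so none of them is in $I_{t-2}$. Therefore
\begin{equation}\label{eq:chain}
\text{the parent of a vertex of rank $t\geq 3$ is a relay of rank $t-1$.}
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}(c)}]
Suppose that $k\geq 1$ and that $f^{k+1}(x)\notin h(Y)$ for some $x\in X$. We show that $I$ is an ear. Let $z=f^k(x)\in Z$. The points $f(z)$ and $h(\pi(z))$ are distinct, but they agree on $I$ by \eqref{eq:time}. So $s_w(z)\neq 0$ for some $w\notin I$, and thus $\sigma_{jw}(z_j)\neq\sigma_{jw}(\xi_j)$ for some $j\in N_w$. By \eqref{eq:silent}, $j$ is a relay. Since $z_j\neq\xi_j$, its rank is $k+1$, by \eqref{eq:time} and Lemma~\ref{lem:rank}. By \eqref{eq:chain}, there is a path $v_1\to\dots\to v_k=j$ of relays of ranks $2,\dots,k+1$. These $k$ vertices exhaust $I$. The parent $u$ of $v_1$ is not a relay or has rank one, so $u\notin I$. Hence $I$ is an ear.
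\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:sharp}}]
Let $n=k+3$, and let all arcs be positive. The arcs of $H$ are $1\to 1$, $1\to 2$ and $3\to 3$. To obtain $G$, add the path $3\to 4\to\dots\to n\to 2$, which is the single arc $3\to 2$ if $k=0$. Let
\[
Y=\{0,1,2\}\times\{0,1\}^2\times\{0\}^k,\qquad h(y)=(y_1,\min(y_1,1),y_3,0,\dots,0).
\]
Then $h$ is a degree-bounded system on $H$. The graph $H$ has $k$ isolated vertices and no other source. Its only other sink is $2$, which is a sink of $G$. So the hypotheses of Theorem~\ref{thm:main} hold.

\smallskip
Let $f:X\to X$ be any degree-bounded extension of $h$ on $G$. The degree bound forces $X_1=Y_1$, and $f_1$ depends only on $x_1$, so $f_1(x)=x_1$. For $4\leq i\leq n$, the function $f_i$ depends only on $x_{i-1}$ and is not constant, so it is onto $X_i$, which has at most two elements. Hence $f^k_n(x)$ depends only on $x_3$ and takes every value of $X_n$. Write $f_2(x)=\varphi(x_1,x_n)$. Every $z\in h(Y)$ satisfies $z_2=\min(z_1,1)$, so the inclusion $f^{k+1}(X)\subseteq h(Y)$ would give
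\[
\varphi(x_1,f^k_n(x))=\min(x_1,1)\qquad\text{for all }x\in X.
\]
Then $\varphi$ would not depend on its second argument, although $G$ has an arc from $n$ to $2$.
\end{proof}

\begin{remark}
Let $G$ be connected, with at least one arc, and not a signed cycle. Let $H$ have no arc. Then $I=V$, and \eqref{eq:time} gives $f^t=\xi$ for $t=\max_i r(i)$, with $\xi_i=\min X_i$ at every source. This refines Theorem~\ref{thm:nilpotent} in two ways.

First, let $K$ be an {\em initial} strong component, that is, one that no arc enters. If $K$ is a source, its rank is $1=|K|$. Otherwise $K$ contains the parents of its vertices, so its ranks are at most $|K|+1$ by \eqref{eq:chain}. The rank grows by at most one along an arc. Writing $d(K,i)$ for the directed distance from $K$ to $i$, we obtain
\[
t\leq\max_{i\in V}\min_K\big(d(K,i)+|K|\big)+\beta,
\]
where $K$ ranges over the initial strong components, and $\beta$ is $0$ if they are all sources and $1$ otherwise. This is \cite[Theorem 5]{R19}.

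Second, \eqref{eq:chain} gives $t\leq\ell+2$, where $\ell$ is the largest number of vertices on a path of relays. In particular, $f^2$ is constant when no vertex of $G$ has out-degree one.
\end{remark}

\end{document}
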